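\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lc}{\left(}
\newcommand{\rc}{\right)}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Sharp heat kernel bounds on Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an explicit upper bound for the heat kernel of the Ricci flow associated with a Ricci shrinker, without any assumption on curvature or entropy. It contains the inequality $H\le(4\pi\tau)^{-n/2}e^{-\NN}$, where $\NN$ is the pointed Nash entropy, and equality occurs only on the Gaussian shrinker. It also gives Gaussian decay with the exact denominator $4$ in place of the $4+\ep$ of Li and Wang. Examples show that the lower order corrections in our bounds cannot be omitted. The estimates extend to closed Ricci flows.
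\end{abstract}

\tableofcontents

\section{Introduction}

By a Ricci shrinker $(M^n,g,f)$ we mean a complete connected Riemannian manifold together with a smooth function $f$ such that
\begin{align*}
Rc+\Hess f=\frac12 g,\qquad R+|\na f|^2=f.
\end{align*}
Each shrinker generates a self-similar Ricci flow $(M,g(t))_{t<1}$ with $g(0)=g$, called the associated flow. Such flows model finite-time singularities, so it is important to have estimates on them that do not involve a curvature bound. Li and Wang \cite{LW20} constructed the heat kernel $H(x,t,y,s)$ of the associated flow in this generality. The purpose of this paper is to find the sharp constants in its upper bound.

Fix $x\in M$ and $s<t<1$, and put $\tau=t-s$. The conjugate heat kernel measure is the probability measure $dv_{x,t;s}=H(x,t,\cdot,s)\,dV_s$, and the pointed Nash entropy is
\begin{align}\label{eq:nash}
\NN_{(x,t)}(\tau)=-\int_M\log H(x,t,\cdot,s)\,dv_{x,t;s}-\frac n2\log(4\pi\tau)-\frac n2 .
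\end{align}
A point $(z,s)$ is an $H_n$-center of $(x,t)$ if $\int d_s^2(z,\cdot)\,dv_{x,t;s}\le H_n\tau$, where $H_n=(n-1)\pi^2/2+4$. For every such point and every $\ep>0$, Li and Wang \cite[Theorem 1.3(ii)]{LW23} proved that
\begin{align}\label{eq:LW}
H(x,t,y,s)\le\frac{C(n,\ep)}{\tau^{\frac n2}}\exp\lc-\NN_{(x,t)}(\tau)-\frac{d_s^2(z,y)}{(4+\ep)\tau}\rc .
\end{align}
On closed flows this estimate is due to Bamler \cite[Theorems 7.1 and 7.2]{Bam20}, with $8+\ep$ in the denominator, and to Fang and Li \cite[Section 2]{FL25}, with $4+\ep$. More recently, B.~Wang and J.~Wang \cite{WW26} obtained bounds on shrinkers that include weights given by the potential $f$, again with $4+\ep$. Koirala \cite{Koi26} refined the concentration inequality of Hein and Naber \cite{HN14} to the exact Gaussian profile. His result controls the tails of the measure $v_{x,t;s}$ but not the pointwise values of $H$.

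We measure the position of $y$ relative to $(x,t)$ by
\begin{align*}
D:=\lc\int_M d_s^2(y,\cdot)\,dv_{x,t;s}\rc^{\frac12},
\end{align*}
which is the $W_2$-distance between $\delta_y$ and $v_{x,t;s}$. It requires no choice of center. On $\R^n$ one has $D^2=|x-y|^2+2n\tau$. The following is our main result.

\begin{thm}[\textbf{Sharp heat kernel bound}]\label{thm:main}
On the flow associated with any Ricci shrinker, for all $x,y\in M$, $s<t<1$ and $\Lambda\ge1$,
\begin{align}\label{eq:main}
H(x,t,y,s)\le\lc\frac{\Lambda}{4\pi\tau}\rc^{\frac n2}\exp\lc-\NN_{(x,t)}(\tau)-\lc1-\frac1\Lambda\rc\frac{D^2}{4\tau}\rc .
\end{align}
Equality holds if and only if the shrinker is the Gaussian shrinker, $x=y$ and $\Lambda=1$.
\end{thm}

For $\Lambda=1$ this says that $H\le(4\pi\tau)^{-n/2}e^{-\NN_{(x,t)}(\tau)}$. Thus the dimensional constant in \cite[Theorem 4.5]{LW23} can be taken to be the Euclidean one. Since the Nash entropy is bounded below by the entropy $\boldsymbol\mu$ of the shrinker, the inequality also strengthens the bound $H\le(4\pi\tau)^{-n/2}e^{-\boldsymbol\mu}$ of \cite[Theorem 15]{LW20}. Optimizing in $\Lambda$ removes the $\ep$ from the denominator in \eqref{eq:LW}.

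\begin{cor}[\textbf{Gaussian decay with denominator $4$}]\label{cor:gauss}
In the setting of Theorem \ref{thm:main},
\begin{align}\label{eq:gaussD}
H(x,t,y,s)\le\frac1{(4\pi\tau)^{\frac n2}}\exp\lc-\NN_{(x,t)}(\tau)-\frac{(D-\sqrt{2n\tau})_+^2}{4\tau}\rc .
\end{align}
If $(z,s)$ is any $H_n$-center of $(x,t)$ and $c_n=\sqrt{H_n}+\sqrt{2n}$, then
\begin{align}\label{eq:gaussz}
H(x,t,y,s)\le\frac1{(4\pi\tau)^{\frac n2}}\exp\lc-\NN_{(x,t)}(\tau)-\frac{(d_s(z,y)-c_n\sqrt\tau)_+^2}{4\tau}\rc .
\end{align}
In particular, \eqref{eq:LW} holds with $C(n,\ep)=(4\pi)^{-n/2}e^{c_n^2/\ep}$.
\end{cor}

Far from the center, the optimal $\Lambda$ in \eqref{eq:main} gives the Gaussian $e^{-D^2/4\tau}$ multiplied by a factor of order $(D^2/\tau)^{n/2}$. If one gives up the explicit constant, this power can be lowered.

\begin{thm}\label{thm:poly}
In the setting of Theorem \ref{thm:main},
\begin{align}\label{eq:poly}
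H(x,t,y,s)\le\frac{C(n)}{\tau^{\frac n2}}\lc1+\frac{D^2}\tau\rc^{\frac{n-1}2}\exp\lc-\NN_{(x,t)}(\tau)-\frac{D^2}{4\tau}\rc .
\end{align}
\end{thm}

For static metrics, corrections with the powers $n/2$ and $(n-1)/2$ go back to Davies and Pang \cite{DP89} and to Sikora \cite{Sik96}, respectively. The use of finite propagation speed to gain the last half power is Sikora's idea.

One might hope that \eqref{eq:LW} holds with $\ep=0$, at least for a well-chosen center or with $D$ in place of $d_s(z,y)$. Both statements are false.

\begin{thm}[\textbf{Sharpness}]\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item In \eqref{eq:gaussD}, none of the three constants $(4\pi)^{-n/2}$, $\sqrt{2n}$ and $4$ can be lowered. In \eqref{eq:gaussz}, $c_n$ cannot be replaced by a number smaller than $c_n/(1+\sqrt2)$, even if the right side is multiplied by a constant.
\item On the round sphere $S^n$, $n\ge2$, the estimate \eqref{eq:LW} fails for $\ep=0$, no matter how $z$ is chosen in terms of $(x,t,s)$.
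\item For $n\ge3$, the power $\frac{n-1}2$ in \eqref{eq:poly} cannot be replaced by a number smaller than $\frac12\lfloor\frac{n-1}2\rfloor$.
\end{enumerate}
\end{thm}

We do not determine the best power in \eqref{eq:poly} within the range left by (iii).

Self-similarity enters our proofs only to justify limits at spatial infinity. Consequently they also improve the estimates of \cite{Bam20,FL25} on closed manifolds.

\begin{thm}[\textbf{Closed Ricci flows}]\label{thm:closed}
Consider a Ricci flow on a closed connected manifold $M^n$, defined on $[s,t]$, with $R(\cdot,s)\ge R_0$ for some $R_0\in\R$. Then \eqref{eq:main}, \eqref{eq:gaussD} and \eqref{eq:gaussz} hold with the right side multiplied by $e^{-R_0\tau/3}$, and \eqref{eq:poly} holds with the right side multiplied by $e^{\tau\max\{-R_0,0\}}$.
\end{thm}

A byproduct concerns the function $\NN_s^*(x,t):=\NN_{(x,t)}(t-s)$. The next result improves the bound $|\na\NN_s^*|^2\le n/2\tau$ of \cite[Theorem 1.1]{LW23}, whose closed version is \cite[Theorem 5.9]{Bam20}. Here $\WW$ is Perelman's pointed entropy.

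\begin{thm}\label{thm:nash}
On the flow associated with any Ricci shrinker, for all $x\in M$ and $s<t<1$,
\begin{align*}
|\na\NN_s^*|^2(x,t)\le\min\left\{\frac n{8\tau},\ \frac{\NN_{(x,t)}(\tau)-\WW_{(x,t)}(\tau)}\tau\right\}.
\end{align*}
\end{thm}

The proof of \eqref{eq:LW} is an iteration by contradiction, which loses a constant at each step. Our proof is instead a single monotonicity argument. On a closed static manifold with $Rc\ge0$, the case $\Lambda=1$ follows quickly from the Li--Yau inequality $\Delta\log H\ge-n/2\tau$ \cite{LY86}, but that inequality is not available here. We interpolate between $\delta_y$ and $\delta_x$ by the time marginals $\rho_r$ of a conditioned diffusion, as in the approach to functional inequalities through F\"ollmer's process (cf.~\cite{Leh13}). The new step is to flow each $\rho_r$ backward, by the conjugate heat equation, to a \emph{moving} time-slice $s(r)<r$, and to differentiate the entropy of the result. The slice leaves the initial time and then returns to it. For an explicit choice of $s(r)$, the terms that cannot be estimated separately combine into a square.

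The paper is arranged as follows. Section 2 collects the known facts that we use. Section 3 contains a gradient estimate for the heat equation and the proof of Theorem \ref{thm:nash}. The monotonicity argument occupies Section 4, and the heat kernel bounds are deduced from it in Section 5. Section 6 gives the examples for Theorem \ref{thm:sharp}.

\section{Preliminaries}

Our estimates are invariant under time-shifting and parabolic rescaling. We therefore consider a flow obtained from an associated flow by these operations, restricted to a compact interval $[0,T]$ before the singular time. Let $p$ be a minimum point of $f$, and write
\begin{align*}
\dd=d_0(p,\cdot),\qquad\square=\partial_t-\Delta,\qquad P_{s,t}\psi(x)=\int_M\psi\,dv_{x,t;s},\qquad\DD=C_c^\infty(M)+\R .
\end{align*}
The kernel $H$ is smooth and positive and has the semigroup property. It solves $\square H=0$ in $(x,t)$ and the conjugate heat equation $(-\partial_s-\Delta+R)H=0$ in $(y,s)$; see \cite[Theorem 7]{LW20}.

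We use the following facts, with references to \cite{LW23}. In this section and the next two, constants $C$ may depend on the flow and on the other fixed data. They only serve to justify limits.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} (Section 2 and Lemma 4.8.) We have $0\le R\le C(1+\dd^2)$, and $R>0$ unless the shrinker is Gaussian. The functions $1+d_t(p,\cdot)$ are uniformly comparable to $1+\dd$, and $|B_0(p,r)|_0\le Cr^n$. The potential $f=f(\cdot,t)$, pulled back along the flow, is nonnegative and grows quadratically. In particular $\int_0^T\int e^{-f}\,dV_t\,dt<\infty$.

\item\label{P2} (Section 2.) There are smooth compactly supported functions $0\le\chi_k\le1$ on $M\times[0,T]$, increasing in $k$ and equal to $1$ on any given compact set for large $k$, such that $|\partial_t\chi_k|\le C$ and $|\na\chi_k|+|\square\chi_k|\to0$ uniformly.

\item\label{P3} (Theorems 1.3(i), 4.4 and 4.6.) If $t-s\ge\delta>0$, then $H+|\na_xH|\le C(\delta)$. If in addition $x$ lies in a fixed compact set, then
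\begin{align*}
C^{-1}e^{-C\dd^2(y)}\le H(x,t,y,s)\le Ce^{-\dd^2(y)/C}.
\end{align*}

\item\label{P4} (Theorems 2.5 and 3.1, Lemma 3.2.) If $\psi\in\DD$, then $u(\cdot,t)=P_{s,t}\psi$ is a smooth bounded heat solution with bounded gradient, and $\int_s^T\int|\Hess u|^2e^{-f}\,dV_t\,dt<\infty$. Moreover, if a function $U$ satisfies $\square U\le0$, $U(\cdot,s)\le0$ and $\int_s^T\int U_+^2e^{-2f}\,dV_t\,dt<\infty$, then $U\le0$.

\item\label{P5} (Corollary 3.20 and Theorem 3.17.) For $v=v_{x,t;s}$ and any Lipschitz function $\psi$,
\begin{align*}
\int\lc|\na_y\log H|^2+R\rc dv\le\frac n{2(t-s)},\qquad
\int\lc\psi-\int\psi\,dv\rc^2dv\le2(t-s)\int|\na\psi|^2\,dv .
\end{align*}
\end{enumerate}

\begin{lem}\label{lem:dual}
Let $v_r=v_{x,T;r}$, and let $U$ be smooth on $M\times[r_1,r_2]$, where $r_2<T$. If $U$, $\na U$ and $\square U$ are bounded, then $\frac d{dr}\int U\,dv_r=\int\square U\,dv_r$.
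\end{lem}

\begin{proof}
Integration by parts gives the identity for $\chi_kU$. We have
\[
\square(\chi_kU)=\chi_k\square U+U\square\chi_k-2\la\na\chi_k,\na U\ra .
\]
Integrate in $r$ and let $k\to\infty$, using \ref{P2}.
\end{proof}

\section{Gradient estimates and the Nash entropy}

The next lemma is a Ricci flow counterpart of the dimensional gradient estimate of Bakry and Ledoux \cite{BL06}. On closed manifolds, estimates of this type appear in the work of Flaim and Hupp \cite{FH25} as the duals of Wasserstein contraction properties related to those of Topping \cite{Top09} and Lott \cite{Lot09}. We give a proof because the curvature here may be unbounded.

\begin{lem}\label{lem:grad}
Let $\psi\in\DD$, let $u(\cdot,t)=P_{s,t}\psi$, and let $\beta$ be an affine function of time. Then at any time $r>s$,
\begin{align*}
|\na u|^2+2\beta(r)\Delta u-\beta(r)^2R\le P_{s,r}\lc|\na\psi|^2+2\beta(s)\Delta\psi-\beta(s)^2R\rc+\frac n2(\beta')^2(r-s).
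\end{align*}
\end{lem}

\begin{proof}
Set $Q=|\na u|^2+2\beta\Delta u-\beta^2R$. Along the Ricci flow,
\begin{align*}
\square|\na u|^2=-2|\Hess u|^2,\qquad\square\Delta u=2\la Rc,\Hess u\ra,\qquad\square R=2|Rc|^2 .
\end{align*}
Therefore
\begin{align*}
\square Q&=-2|\Hess u-\beta Rc|^2+2\beta'(\Delta u-\beta R)\\
&=-2\left|\Hess u-\beta Rc-\frac{\beta'}2g\right|^2+\frac n2(\beta')^2 .
\end{align*}
The function $Q_k=|\na\psi|^2+2\beta(s)\Delta\psi-\beta(s)^2\chi_kR$ on the slice $s$ lies in $\DD$, and $Q_k\ge Q(\cdot,s)$ because $R\ge0$. Hence $U=Q-P_{s,t}Q_k-\frac n2(\beta')^2(t-s)$ satisfies $\square U\le0$ and $U(\cdot,s)\le0$. Also $U\le C(1+|\Hess u|)$, so \ref{P1} and \ref{P4} give $U\le0$. The lemma follows by monotone convergence as $k\to\infty$.
\end{proof}

We apply this in two ways. In the first, $\beta$ vanishes at the initial time.

\begin{cor}\label{cor:u}
Suppose that $u_0\in\DD$ and $|\na u_0|^2\le4u_0$ at time $0$, and let $u(\cdot,s)=P_{0,s}u_0$. Then for every $\gamma\in\R$, at time $s$,
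\begin{align*}
|\na u|^2+2\gamma s\Delta u-\gamma^2s^2R\le4u+\frac n2\gamma^2s .
\end{align*}
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:grad} on $[0,s]$ with $\beta(t)=\gamma t$.
\end{proof}

In the second, $\beta$ vanishes at the final time.

\begin{prop}\label{prop:weak}
Let $s<r$ and $\sigma=r-s$. Given a probability measure $\rho$ on $M$, define $\mu=e^{-q}dV_s$ by $e^{-q}=\int H(x',r,\cdot,s)\,d\rho(x')$. Then
\begin{align}\label{eq:fisher}
\int\lc|\na q|^2+R\rc d\mu\le\frac n{2\sigma}.
\end{align}
Moreover, let $\psi$ be smooth, with $|\psi|\le C(1+\dd^2)$ and $\psi,|\na\psi|\in L^2(\mu)$. Then for every $c\in\R$,
\begin{align}\label{eq:weak}
\int|\na P_{s,r}\psi|^2\,d\rho\le\int\lc|\na\psi|^2-2c\la\na\psi,\na q\ra-c^2R\rc d\mu+\frac{nc^2}{2\sigma}.
\end{align}
\end{prop}

\begin{proof}
By \ref{P3} and interior parabolic estimates, we may differentiate $e^{-q}$ under the integral sign. The Cauchy--Schwarz inequality gives $|\na q|^2e^{-q}\le\int H^{-1}|\na_yH|^2\,d\rho$, so \eqref{eq:fisher} follows from \ref{P5}.

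If $\psi\in C_c^\infty(M)$, use Lemma \ref{lem:grad} with $\beta(s)=-c$ and $\beta(r)=0$ to get
\begin{align*}
|\na P_{s,r}\psi|^2\le P_{s,r}\lc|\na\psi|^2-2c\Delta\psi-c^2R\rc+\frac{nc^2}{2\sigma}.
\end{align*}
Integrating against $\rho$ and using $\int\Delta\psi\,d\mu=\int\la\na\psi,\na q\ra\,d\mu$ gives \eqref{eq:weak}.

For general $\psi$, apply this to $\chi_k(\cdot,s)\psi$. The gradients of these functions converge to $\na\psi$ in $L^2(\mu)$, so the right side converges. By \ref{P3}, the heat solutions $P_{s,t}(\chi_k\psi)$ converge locally uniformly for $t>s$, and hence so do their gradients. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nash}]
Let $q=-\log H(x,t,\cdot,s)$. By Jensen's inequality,
\begin{align*}
-\int\log H(x',t,\cdot,s)\,dv_{x',t;s}\le P_{s,t}q(x')\qquad\text{for all }x'\in M,
\end{align*}
with equality at $x'=x$. Since $\NN_s^*$ is smooth \cite[Theorem 1.1]{LW23}, we get $\na\NN_s^*(x,t)=\na P_{s,t}q(x)$. Now \eqref{eq:weak}, with $\rho=\delta_x$ and $\psi=q$, gives
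\begin{align*}
|\na\NN_s^*|^2(x,t)\le\int\lc(1-2c)|\na q|^2-c^2R\rc dv_{x,t;s}+\frac{nc^2}{2\tau}.
\end{align*}
For $c=1/2$ the right side is at most $n/8\tau$. For $c=1$ it equals $(\NN-\WW)/\tau$, because $\WW=\tau\int(|\na q|^2+R)\,dv_{x,t;s}+\NN-n/2$; see \cite[Remark 3.21]{LW23}.
\end{proof}

\section{Entropy on a moving time-slice}

In this section we fix $T\ge1$ and $x\in M$, and write
\begin{align*}
v_r=v_{x,T;r},\qquad q_*=-\log H(x,T,\cdot,0).
\end{align*}
We call $h_0$ \emph{admissible} if it is the sum of a positive constant and a nonnegative function in $C_c^\infty(M)$, and $\int h_0\,dv_0=1$. For such $h_0$, let $h(\cdot,r)=P_{0,r}h_0$. Then $C^{-1}\le h\le C$, $|\na h|\le C$ and $h(x,T)=1$. Define
\begin{align*}
d\rho_r=h\,dv_r,\qquad L(r)=\int h\log h\,dv_r .
\end{align*}
Each $\rho_r$ is a probability measure, and $\rho_T=\delta_x$. The function $L$ is continuous on $[0,T]$, and $L(T)=0$. We have $\square(h\log h)=-|\na h|^2/h$, and $\square(hu)=-2\la\na h,\na u\ra$ for a heat solution $u$. Thus Lemma \ref{lem:dual} gives
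\begin{align}\label{eq:L}
L'=-\int|\na\log h|^2\,d\rho_r,\qquad\frac d{dr}\int u\,d\rho_r=-2\int\la\na u,\na\log h\ra\,d\rho_r
\end{align}
whenever $u$ is a bounded heat solution with bounded gradient.

For $0\le s<r\le T$, we flow $\rho_r$ backward to time $s$:
\begin{align*}
d\mu_{r,s}=m(\cdot\,;r,s)\,dV_s,\qquad m(y';r,s)=\int H(x',r,y',s)\,d\rho_r(x').
\end{align*}
In particular $\mu_{T,0}=v_0$. By the semigroup property, $m(\cdot\,;r,s)$ is uniformly comparable to $H(x,T,\cdot,s)$. So \ref{P3} gives
\begin{align}\label{eq:mbound}
C^{-1}e^{-C\dd^2}\le m(\cdot\,;r,s)\le Ce^{-\dd^2/C}\qquad\text{if }s\le\tfrac14 .
\end{align}
Together with \ref{P1} and $dV_s\le dV_0$, this provides the dominating functions used below.

\begin{lem}\label{lem:evol}
Let $s(r)$ be continuous on an interval $I\subset(0,T]$ and smooth in its interior, with $0\le s(r)\le\frac14$ and $s(r)<r$. Write $\mu_r=\mu_{r,s(r)}=e^{-q}dV_{s(r)}$.
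\begin{enumerate}[label=\textnormal{(\alph*)}]
\item In the interior of $I$, the function $q$ is $C^1$ in $r$ and smooth in space. If $\psi(\cdot,r)$ has the same regularity and has compact support in space, locally uniformly in $r$, then
\begin{align}\label{eq:evol}
\frac d{dr}\int\psi\,d\mu_r=\int(\partial_r\psi-s'\Delta\psi)\,d\mu_r-2\int\la\na P_{s,r}\psi,\na\log h\ra\,d\rho_r ,
\end{align}
where $s=s(r)$ and $\Delta=\Delta_{g(s)}$.
\item The density $e^{-q}$ is pointwise continuous in $r\in I$, and $\int q\,d\mu_r$ is continuous on $I$. If $\inf I=0$, then $\int q\,d\mu_r\to\int(q_*-\log h_0)\,d\rho_0$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \ref{P3}, we can apply \eqref{eq:L} to $u=H(\cdot,\cdot,y',s)$. For $s<r<T$ this gives
\begin{align*}
\partial_rm(y';r,s)=-2\int\la\na_{x'}H(x',r,y',s),\na\log h\ra\,d\rho_r(x'),
\end{align*}
and the right side is continuous in $(y',r,s)$ by dominated convergence. For fixed $r$, the function $m$ solves the conjugate heat equation in $(y',s)$, that is,
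\[
\partial_s(m\,dV_s)=-\Delta m\,dV_s .
\]
By interior estimates, its derivatives in $(y',s)$ are also jointly continuous. Now \eqref{eq:evol} follows from the chain rule, Fubini's theorem and integration by parts.

(b) The function $m$ is continuous for $r<T$ by the proof of (a). As $r\to T$, \ref{P3} gives
\begin{align*}
|m(y';r,s)-H(x,T,y',s)|\le C\int|h-1|\,dv_r\to0\qquad\text{for }s\le\tfrac14 .
\end{align*}
The continuity of $\int q\,d\mu_r$ follows from \eqref{eq:mbound}.

For the last assertion, note that $h(x',r)$ is the mean of $h(\cdot,s)$ with respect to $v_{x',r;s}$. The semigroup property and the Poincar\'e inequality in \ref{P5} give
\begin{align*}
&\int|m(\cdot\,;r,s)-h(\cdot,s)H(x,T,\cdot,s)|\,dV_s\\
&\qquad\le\iint|h(x',r)-h(y',s)|\,dv_{x',r;s}(y')\,dv_r(x')\le C\sqrt{r-s}.
\end{align*}
Hence $e^{-q}\to h_0e^{-q_*}$ locally in measure as $r\to0$, and \eqref{eq:mbound} applies again.
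\end{proof}

Next we choose the moving slice. Fix $\Lambda>1$. For $r\in(0,1]$, define
\begin{align}\label{eq:param}
\zeta=2r+(\Lambda-2)r^2,\qquad a=\frac{\sqrt{\Lambda\zeta}}{\Lambda-1},\qquad\frac1\eta=\frac1r-\frac1a,\qquad s=\zeta-\eta ,
\end{align}
and put
\begin{align*}
\sigma=r-s,\qquad\kappa=a'-1,\qquad\theta=\frac\eta a,\qquad\omega=\frac{\sigma^2}{r^2}+s'-\frac{a's^2}{a^2}.
\end{align*}

\begin{lem}\label{lem:param}
These functions are smooth on $(0,1]$ and have the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\kappa\ge0$, $a(0^+)=0$, $a(1)=\Lambda/(\Lambda-1)$ and $0\le s\le r-r^2$.
\item $\dfrac sr-\dfrac{a's}a=\kappa\theta$ and $s'+1-\dfrac{2s}r=\kappa\theta^2$.
\item $\omega>0$ on $(0,1)$, and $\int_0^1\omega\,dr=\frac13$.
\item $\displaystyle\int_0^1\lc\frac\sigma{r^2}+\frac{a's}{a^2}\rc dr=1+\log\Lambda$.
\item As $\Lambda\searrow1$, we have $s\to r-r^2$ and $\omega\to(1-r)^2$ pointwise on $(0,1)$.
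\end{enumerate}
\end{lem}

\begin{proof}
Let $j=\zeta'/2=1+(\Lambda-2)r>0$. Then $\zeta/r=1+j$ and $j^2-(\Lambda-2)\zeta=1$. Consequently
\begin{align*}
\frac{a'}a=\frac j\zeta=\frac1r-\frac1\zeta,\qquad a'=\frac{\sqrt\Lambda}{\Lambda-1}\,\frac j{\sqrt\zeta},\qquad\lc\frac\zeta{j^2}\rc'=\frac2{j^3}>0 .
\end{align*}
So $a'$ is strictly decreasing, and $a'(1)=1$. It follows that $\kappa>0$ on $(0,1)$ and $a>r$ on $(0,1]$. In particular $\eta$ is smooth and positive, and $\eta/r=1+\theta$.

We now compute
\begin{align*}
\frac sr-\frac{a's}a=\frac s\zeta=\eta\lc\frac1\eta-\frac1\zeta\rc=\eta\,\frac{a'-1}a=\kappa\theta .
\end{align*}
This proves the first identity in (b), and shows that $s\ge0$ and $s(1)=0$. Next,
\begin{align}\label{eq:eta}
\eta'=\eta^2\lc\frac1{r^2}-\frac{a'}{a^2}\rc=1+2\theta-\kappa\theta^2,\qquad\frac sr=j-\theta .
\end{align}
Since $s'=2j-\eta'$, the second identity in (b) follows. It can be written as $(\sigma/r^2)'=-\kappa\theta^2/r^2\le0$. As $\sigma(1)=1$, we get $\sigma\ge r^2$, which completes (a).

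By (b) and \eqref{eq:eta},
\begin{align*}
a'\omega=(1+\kappa)\lc\frac{s^2}{r^2}+\kappa\theta^2\rc-\lc\frac sr-\kappa\theta\rc^2=\kappa\lc\frac sr+\theta\rc^2=\kappa j^2 .
\end{align*}
Thus $\omega=(1-1/a')j^2$, which is positive on $(0,1)$. Moreover,
\begin{align*}
\int_0^1j^2\,dr=\frac{\Lambda^2-\Lambda+1}3,\qquad\int_0^1\frac{j^2}{a'}\,dr=\frac{\Lambda-1}{\sqrt\Lambda}\int_0^1j\sqrt\zeta\,dr=\frac{\Lambda^2-\Lambda}3 .
\end{align*}
This proves (c). Part (e) holds because $a\to\infty$ and $a'\to\infty$ on $(0,1)$ as $\Lambda\searrow1$.

Finally, by \eqref{eq:eta} and $2j/\eta=2/r+2(\Lambda-2)-2j/a$,
\begin{align*}
\frac\sigma{r^2}+\frac{a's}{a^2}&=\frac1r-\frac{s\eta'}{\eta^2}=\frac1r+\frac{\eta'}\eta+\lc\frac\zeta\eta\rc'-\frac{2j}\eta\\
&=\frac d{dr}\lc\log\frac\eta r+\frac\zeta\eta-2(\Lambda-2)r+2(\Lambda-1)\sqrt{\frac\zeta\Lambda}\rc .
\end{align*}
The last bracket equals $3+\log\Lambda$ at $r=1$, where $\eta=\zeta=\Lambda$. It tends to $2$ as $r\to0$, since $\eta/r\to1$. This proves (d).
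\end{proof}

We can now prove the central inequality of the paper.

\begin{prop}\label{prop:key}
Let $h_0$ be admissible, $y\in M$, $\Lambda>1$ and $\ep>0$. Let $s(r)$, $a(r)$ and $\omega(r)$ be as above, and write $d_y=d_0(y,\cdot)$ and $\mu_{1,0}=e^{-q_1}dV_0$. Then
\begin{multline}\label{eq:key}
L(1)+\int\lc q_1+\frac{d_y^2}{4(a(1)+\ep)}\rc d\mu_{1,0}+\int_0^1\omega\int R\,d\mu_{r,s(r)}\,dr\\
\le\int\lc q_*+\frac{d_y^2}{4\ep}\rc d\rho_0+\frac n2(1+\log\Lambda).
\end{multline}
\end{prop}

\begin{proof}
By smoothing $\min\{d_y,i\}$, we find $\varphi_i\in\DD$ with $|\na\varphi_i|\le1$, $|\varphi_i|\le d_y+1$ and $\varphi_i\to d_y$ pointwise. By dominated convergence, it is enough to prove \eqref{eq:key} with $d_y^2$ replaced by a function $u_0\in\DD$ satisfying $|\na u_0|^2\le4u_0$.

Let $u(\cdot,t)=P_{0,t}u_0$ and $\mu_r=\mu_{r,s(r)}=e^{-q}dV_s$. Set
\begin{align*}
\alpha=\frac1{4(a+\ep)},\qquad\phi=\alpha\,u(\cdot,s),\qquad G(r)=L(r)+\int(q+\phi)\,d\mu_r .
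\end{align*}
Note that $P_{s,r}\phi=\alpha\,u(\cdot,r)$, and hence $\int\phi\,d\mu_r=\alpha\int u\,d\rho_r$.

\emph{Step 1: the derivative of $G$.} Let $\chi=\chi_k(\cdot,s(r))$. Direct differentiation gives
\begin{align*}
\frac d{dr}\int\chi\,d\mu_r=\int(\partial_r\chi-\chi\partial_rq-s'\chi R)\,d\mu_r .
\end{align*}
Adding \eqref{eq:evol} with $\psi=\chi q$, the terms containing $\partial_rq$ cancel:
\begin{align*}
\frac d{dr}\int\chi(q+1)\,d\mu_r={}&\int\Big((q+1)\partial_r\chi-s'\la\na(\chi q),\na q\ra-s'\chi R\Big)d\mu_r\\
&-2\int\la\na P_{s,r}(\chi q),\na\log h\ra\,d\rho_r .
\end{align*}
Let $G_k=L+\int(\chi(q+1)+\phi)\,d\mu_r$. By \eqref{eq:L} and the inequality $-|X|^2-2\la X,Y\ra\le|Y|^2$, applied with $X=\na\log h$,
\begin{align*}
G_k'\le{}&\int|\na P_{s,r}(\chi q+\phi)|^2\,d\rho_r\\
&+\int\Big((q+1)\partial_r\chi-s'\la\na(\chi q),\na q\ra-s'\chi R+\alpha'u\Big)d\mu_r .
\end{align*}
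Estimate the first integral by \eqref{eq:weak} with $c=\sigma/r=1-s/r$. Then integrate over $[r_1,r_2]\subset(0,1)$ and let $k\to\infty$. On this interval $\int(q^2+|\na q|^2+R)\,d\mu_r$ is bounded, by \eqref{eq:fisher} and \eqref{eq:mbound}, so dominated convergence applies. Since $G_k\to G+1$, we obtain, in the integrated sense,
\begin{multline}\label{eq:step1}
G'\le\int\Big[-\Big(s'+1-\frac{2s}r\Big)|\na q|^2+\frac{2s}r\la\na q,\na\phi\ra+|\na\phi|^2\\
-\Big(\frac{\sigma^2}{r^2}+s'\Big)R+\alpha'u\Big]d\mu_r+\frac{n\sigma}{2r^2}.
\end{multline}

\emph{Step 2: completing the square.} We have $\alpha'=-4a'\alpha^2$. Take $\gamma=1/(\alpha a)$ in Corollary \ref{cor:u} and multiply by $a'\alpha^2$. On the slice $s$ this gives
\begin{align*}
\alpha'u\le-a'\lc|\na\phi|^2+\frac{2s}a\Delta\phi-\frac{s^2}{a^2}R\rc+\frac{na's}{2a^2}.
\end{align*}
Multiply by $\chi$, integrate against $\mu_r$ and let $k\to\infty$. Since $\na\phi$ is bounded,
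\[
\int\chi\Delta\phi\,d\mu_r=\int\la\na\phi,\chi\na q-\na\chi\ra\,d\mu_r\to\int\la\na\phi,\na q\ra\,d\mu_r .
\]
Substituting the result into \eqref{eq:step1} and using Lemma \ref{lem:param}(b), we find
\begin{align}\label{eq:mono}
G'\le-\int\Big(\kappa\,|\theta\na q-\na\phi|^2+\omega R\Big)d\mu_r+\frac n2\lc\frac\sigma{r^2}+\frac{a's}{a^2}\rc .
\end{align}

\emph{Step 3: the endpoints.} By Lemma \ref{lem:evol}(b) and $L(0)=\int\log h_0\,d\rho_0$,
\begin{align*}
\lim_{r\to0}G=\int\lc q_*+\frac{u_0}{4\ep}\rc d\rho_0,\qquad\lim_{r\to1}G=L(1)+\int\lc q_1+\frac{u_0}{4(a(1)+\ep)}\rc d\mu_{1,0}.
\end{align*}
Integrating \eqref{eq:mono} over $(0,1)$, and using $\kappa\ge0$ and Lemma \ref{lem:param}(d), proves the proposition.
\end{proof}

\section{Heat kernel estimates}

We keep the notation of Section 4. Given $y\in M$, choose nonnegative $\xi_i\in C_c^\infty(M)$ with $\int\xi_i\,dV_0=1$ and with supports shrinking to $y$. The functions
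\begin{align*}
h_0^i=i^{-1}+(1-i^{-1})\,\xi_ie^{q_*}
\end{align*}
are admissible, and $d\rho_0^i=i^{-1}dv_0+(1-i^{-1})\xi_i\,dV_0$. Hence, for fixed $\ep>0$ and $r>0$,
\begin{align}\label{eq:approx}
\int\lc q_*+\frac{d_y^2}{4\ep}\rc d\rho_0^i\to q_*(y),\qquad h^i(\cdot,r)\to\frac{H(\cdot,r,y,0)}{H(x,T,y,0)}\quad\text{pointwise}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize the time interval to $[0,1]$ and take $T=1$. Then $L(1)=0$, $\mu_{1,0}=v_0$ and $q_1=q_*$. Suppose first that $\Lambda>1$. Apply Proposition \ref{prop:key} to $h_0^i$, and note that $\int R\,d\mu_{r,s}=\int(P_{s,r}R)\,h^i\,dv_r$. Let $i\to\infty$, using \eqref{eq:approx} and Fatou's lemma, and then let $\ep\to0$. We obtain
\begin{align}\label{eq:rem}
\int q_*\,dv_0+\lc1-\frac1\Lambda\rc\frac{D^2}4+\RR_\Lambda\le q_*(y)+\frac n2(1+\log\Lambda),
\end{align}
where
\begin{align*}
\RR_\Lambda=\int_0^1\omega(r)\int(P_{s(r),r}R)\,\frac{H(\cdot,r,y,0)}{H(x,1,y,0)}\,dv_r\,dr\ge0 .
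\end{align*}
By Lemma \ref{lem:param}(e) and Fatou's lemma, \eqref{eq:rem} also holds for $\Lambda=1$, with $s=r-r^2$ and $\omega=(1-r)^2$. Now $q_*(y)=-\log H(x,1,y,0)$, and $\int q_*\,dv_0=\NN_{(x,1)}(1)+\frac n2\log4\pi+\frac n2$ by \eqref{eq:nash}. So \eqref{eq:rem} implies \eqref{eq:main}.

If the shrinker is not Gaussian, then $R>0$ by \ref{P1}. Hence $\RR_\Lambda>0$ and the inequality is strict. On the Gaussian shrinker, $\NN=0$ and $D^2=|x-y|^2+2n\tau$. There the logarithm of the ratio of the right side of \eqref{eq:main} to the left side is
\begin{align*}
\frac{|x-y|^2}{4\Lambda\tau}+\frac n2\lc\log\Lambda-1+\frac1\Lambda\rc,
\end{align*}
which vanishes exactly when $x=y$ and $\Lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Let $X=D/\sqrt{2n\tau}$. If $X\le1$, take $\Lambda=1$ in \eqref{eq:main}. Otherwise take $\Lambda=X^2$ and use $\log X\le X-1$:
\begin{align*}
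\frac n2\log\Lambda-\lc1-\frac1\Lambda\rc\frac{D^2}{4\tau}=n\log X-\frac n2(X^2-1)\le-\frac n2(X-1)^2 .
\end{align*}
This proves \eqref{eq:gaussD}. The triangle inequality in $L^2(v_{x,t;s})$ gives $D\ge d_s(z,y)-\sqrt{H_n\tau}$, and \eqref{eq:gaussz} follows. The last assertion comes from the inequality $d^2/(4+\ep)\le(d-c)_+^2/4+c^2/\ep$ for $c,d\ge0$.
\end{proof}

To prove Theorem \ref{thm:poly}, we use the moving slice only for a short time, and then compare with the heat semigroup of the \emph{fixed} metric $g(0)$. The next lemma needs nothing but completeness.

\begin{lem}\label{lem:wave}
Let $(M,g)$ be complete, $y\in M$, $d_y=d(y,\cdot)$, $T\ge1$ and $0<\vartheta\le2T$. If $\int w^2e^{d_y^2/12}\,dV\le1$, then
\begin{align*}
\int(e^{\vartheta\Delta}w)^2e^{d_y}\,dV\le C_0T^{-\frac12}e^T
\end{align*}
for a universal constant $C_0$.
\end{lem}

\begin{proof}
On a complete manifold, $\cos(\xi\sqrt{-\Delta})$ has $L^2$-norm at most $1$ and moves supports by a distance at most $|\xi|$ \cite{CGT82}. Also
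\begin{align*}
e^{\vartheta\Delta}=(4\pi\vartheta)^{-\frac12}\int_\R e^{-\xi^2/4\vartheta}\cos(\xi\sqrt{-\Delta})\,d\xi .
\end{align*}
For integers $i\ge0$, let $w^i=w\,1_{\{i\le d_y<i+1\}}$, so that $\|w^i\|_2^2\le e^{-i^2/12}$. For $\varrho>0$, only $|\xi|\ge\varrho$ contributes to $e^{\vartheta\Delta}w^i$ on the set $\{d_y>i+1+\varrho\}$. Since $\operatorname{erfc}(X)\le e^{-X^2}\min\{1,X^{-1}\}$ for $X>0$,
\begin{align*}
\int_{\{d_y>i+1+\varrho\}}(e^{\vartheta\Delta}w^i)^2\,dV\le\operatorname{erfc}^2\lc\frac\varrho{\sqrt{8T}}\rc\|w^i\|_2^2\le e^{-\frac{\varrho^2}{4T}}\min\left\{1,\frac{8T}{\varrho^2}\right\}e^{-\frac{i^2}{12}}.
\end{align*}
It follows that
\begin{align*}
\int(e^{\vartheta\Delta}w^i)^2e^{d_y}\,dV\le e^{i+1-\frac{i^2}{12}}\lc1+\int_0^\infty e^{T-\frac{(\varrho-2T)^2}{4T}}\min\left\{1,\frac{8T}{\varrho^2}\right\}d\varrho\rc .
\end{align*}
Splitting the integral at $\varrho=T$ bounds the bracket by $1+Te^{3T/4}+8T^{-1}\sqrt{4\pi T}\,e^T$. This is at most a universal multiple of $T^{-1/2}e^T$. Summing over $i$ with Minkowski's inequality proves the lemma.
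\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $W=\int d_s(y,\cdot)\,dv_{x,t;s}$. The Poincar\'e inequality in \ref{P5} gives
\begin{align}\label{eq:WD}
D^2-2\tau\le W^2\le D^2 .
\end{align}
If $W^2\le4\tau$, then \eqref{eq:poly} follows from the case $\Lambda=1$ of Theorem \ref{thm:main}. Otherwise let $T=W^2/4\tau>1$, and normalize the time interval to $[0,T]$. In this scale $W=2T$.

Fix an admissible $h_0$ and set $E=\int(q_*+d_y^2/4)\,d\rho_0$. Proposition \ref{prop:key} with $\Lambda=2$ and $\ep=1$ gives
\begin{align}\label{eq:phase1}
L(1)+\int\lc q_1+\frac{d_y^2}{12}\rc d\mu_{1,0}\le E+n .
\end{align}
For $r\in[1,T]$ we take $s(r)=0$ and write $\mu_r=\mu_{r,0}=e^{-q}dV_0$. With $\Delta=\Delta_{g(0)}$ and $\delta>0$, define
\begin{align*}
w_1=\exp\lc-\frac{q_1}2-\frac{d_y^2}{24}\rc,\qquad w_r=e^{2(r-1)\Delta}w_1,\qquad\psi_r=-2\log(w_r+\delta).
\end{align*}
Then $\int w_1^2e^{d_y^2/12}\,dV_0=1$, the functions $w_r$ are positive and uniformly bounded, and $r\mapsto w_r$ is continuous in $L^2$. For $r>1$, the function $\psi$ is smooth and satisfies
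\[
\partial_r\psi=2\Delta\psi-|\na\psi|^2 .
\]
By the spectral theorem and \eqref{eq:mbound}, $\int|\na\psi|^2\,d\mu_r$ is locally bounded on $(1,T]$.

Let $\chi=\chi_k(\cdot,0)$. From \eqref{eq:L}, \eqref{eq:evol}, and \eqref{eq:weak} with $c=1$, we get
\begin{align*}
\frac d{dr}\lc L+\int\chi\psi\,d\mu_r\rc
\le{}&\int\chi\lc2\Delta\psi-|\na\psi|^2\rc d\mu_r+\int|\na P_{0,r}(\chi\psi)|^2\,d\rho_r\\
\le{}&\int\Big(2\la\na\psi,\chi\na q-\na\chi\ra-\chi|\na\psi|^2\\
&\qquad+|\na(\chi\psi)|^2-2\la\na(\chi\psi),\na q\ra-R\Big)d\mu_r+\frac n{2r}.
\end{align*}
As $k\to\infty$ the gradient terms cancel, with dominated convergence on compact subintervals of $(1,T)$. Thus, in the integrated sense,
\begin{align}\label{eq:phase2}
\frac d{dr}\lc L+\int\psi\,d\mu_r\rc\le\frac n{2r}-\int R\,d\mu_r\le\frac n{2r}.
\end{align}
The quantity in brackets is continuous on $[1,T]$ by Lemma \ref{lem:evol}(b). We have $L(T)=0$, $\mu_T=v_0$ and $\psi_1\le q_1+d_y^2/12$. Integrate \eqref{eq:phase2}, use \eqref{eq:phase1}, and let $\delta\to0$ by monotone convergence:
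\begin{align*}
-2\int\log w_T\,dv_0\le E+n+\frac n2\log T .
\end{align*}
On the other hand, Jensen's inequality and Lemma \ref{lem:wave} give
\begin{align*}
\int(2\log w_T+d_y+q_*)\,dv_0\le\log\int w_T^2e^{d_y}\,dV_0\le T-\frac12\log T+\log C_0 .
\end{align*}
Add these two inequalities and recall that $\int d_y\,dv_0=2T$. Taking $h_0=h_0^i$ and using \eqref{eq:approx}, we arrive at
\begin{align*}
\int q_*\,dv_0+T\le q_*(y)+\frac{n-1}2\log T+n+\log C_0 .
\end{align*}
In the original scale this reads $H\le C(n)\tau^{-n/2}e^{-\NN}T^{(n-1)/2}e^{-T}$ with $T=W^2/4\tau$. Now \eqref{eq:poly} follows from \eqref{eq:WD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
On a closed manifold we take $\chi_k\equiv1$. All integrability conditions are then automatic, and Lemma \ref{lem:grad} follows from the classical maximum principle for any sign of $R$. The Poincar\'e inequality in \ref{P5} is due to Hein and Naber \cite{HN14}. The Fisher information bounds in \ref{P5} and \eqref{eq:fisher} were used only for integrability. So Proposition \ref{prop:key} and the first inequality in \eqref{eq:phase2} hold with the same proofs.

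The maximum principle gives $R\ge R_0$ at all later times. After rescaling the interval to $[0,T]$, this becomes $R\ge R_0\tau/T$. By Lemma \ref{lem:param}(c), the curvature term in \eqref{eq:key} is at least $R_0\tau/3T$. For $T=1$ this produces the factor $e^{-R_0\tau/3}$ in \eqref{eq:main}, and hence in \eqref{eq:gaussD} and \eqref{eq:gaussz}. In the proof of Theorem \ref{thm:poly}, the curvature terms in \eqref{eq:key} and \eqref{eq:phase2} contribute together at most $(\frac13+T-1)\frac\tau T\max\{-R_0,0\}\le\tau\max\{-R_0,0\}$.
\end{proof}

\section{Examples}

This section proves Theorem \ref{thm:sharp}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,\textnormal{(i)}]
Consider the Gaussian shrinker. At $y=x$ we have $D=\sqrt{2n\tau}$ and equality in \eqref{eq:gaussD}, so neither $(4\pi)^{-n/2}$ nor $\sqrt{2n}$ can be lowered. Letting $y\to\infty$ shows that $4$ cannot be lowered.

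Any point $z$ with $|z-x|^2=(H_n-2n)\tau$ gives an $H_n$-center. Let $y\to\infty$ along the ray from $z$ through $x$. Then $|x-y|=|z-y|-\sqrt{(H_n-2n)\tau}$, so \eqref{eq:gaussz} fails if $c_n$ is replaced by a number less than $\sqrt{H_n-2n}$, whatever the prefactor. Finally, $H_n\ge4n$ implies $c_n\le(1+\sqrt2)\sqrt{H_n-2n}$.
\end{proof}

The other examples are spherical space forms. Below, $c$ and $C$ are positive constants depending only on $n$. Let $d$ be the distance and $K_\vartheta$ the heat kernel of the unit sphere $(S^n,g_S)$, $n\ge2$. By \cite{CY81,LY86}, $K_\vartheta$ is a decreasing function of $d$, and for $0<\vartheta\le1$,
\begin{align}\label{eq:sphere}
(4\pi\vartheta)^{-\frac n2}e^{-\frac{d^2}{4\vartheta}}\le K_\vartheta\le C\vartheta^{-\frac n2}e^{-\frac{d^2}{5\vartheta}} .
\end{align}
If a finite group $\Gamma$ acts freely by isometries, then $(S^n/\Gamma,2(n-1)g_S,n/2)$ is a shrinker with $g(t)=(1-t)g$. For $0<\tau\le1/2$, a change of time variable gives
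\begin{align}\label{eq:quot}
H(x,\tau,y,0)=(2n-2)^{-\frac n2}\sum_{\gamma\in\Gamma}K_\vartheta(\gamma x,y),\qquad\vartheta=\frac{-\log(1-\tau)}{2(n-1)}\in\left[\frac\tau{2(n-1)},\frac\tau{n-1}\right].
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,\textnormal{(ii)}]
Take $\Gamma$ trivial. Given any $x$ and $z$, let $y=-z$, and write $\varrho=d(x,\cdot)$. Monotonicity in the distance, the semigroup property and \eqref{eq:sphere} give
\begin{align*}
K_\vartheta(x,y)\ge K_\vartheta(x,-x)\ge(2\pi\vartheta)^{-n}\int_{S^n}e^{-\frac{\varrho^2+(\pi-\varrho)^2}{2\vartheta}}\,dV\ge c\,\vartheta^{-n+\frac12}e^{-\frac{\pi^2}{4\vartheta}} .
\end{align*}
By \eqref{eq:quot}, $d_0^2(z,y)/4\tau\ge\pi^2/4\vartheta$. Therefore
\begin{align*}
\tau^{\frac n2}H(x,\tau,y,0)\exp\lc\frac{d_0^2(z,y)}{4\tau}\rc\ge c\,\tau^{-\frac{n-1}2},
\end{align*}
which is unbounded as $\tau\to0$. The Nash entropy of a fixed shrinker is bounded \cite[Corollary 3.22]{LW23}, so \eqref{eq:LW} fails for $\ep=0$.
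\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,\textnormal{(iii)}]
Suppose first that $n=2m+1$ with $m\ge1$. The torus $\mathbb T=(S^1)^{m+1}$ acts coordinatewise on $S^n\subset\mathbb C^{m+1}$. For $N\ge2$, let $\Gamma_N\subset\mathbb T$ be generated by $(e^{2\pi\sqrt{-1}N^i/N'})_{0\le i\le m}$, where $N'=N^{m+1}+1$. This group acts freely, because $N$ and $N'$ are coprime. For fixed $l\in\mathbb Z^{m+1}\setminus\{0\}$ and large $N$, we have $0<|\sum l_iN^i|<N'$. So every nontrivial character of $\mathbb T$ is nontrivial on $\Gamma_N$ for large $N$. Hence $\Gamma_N$ equidistributes in $\mathbb T$ as $N\to\infty$.

Take $x=(1,\dots,1)/\sqrt{m+1}$ and $y=(1,0,\dots,0)$, and let $\ell=d(x,y)$. Set
\[
\bar K=\int_{\mathbb T}K_\vartheta(\gamma x,\cdot)\,d\gamma ,
\]
where $d\gamma$ is the Haar probability measure. The orbit of $y$ is a circle, and $d^2(x,e^{\sqrt{-1}\varphi}y)\le\ell^2+C\varphi^2$. The orbit of $x$ is an embedded torus of dimension $m+1$. Thus \eqref{eq:sphere} gives
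\begin{align*}
\bar K(y)\ge c\,\vartheta^{-\frac n2+\frac12}e^{-\frac{\ell^2}{4\vartheta}},\qquad\max\bar K\le C\vartheta^{-\frac n2+\frac{m+1}2}.
\end{align*}
On $S^n/\Gamma_N$, the definition \eqref{eq:nash} implies
\begin{align*}
(4\pi e\tau)^{\frac n2}e^{\NN_{(x,\tau)}(\tau)}H(x,\tau,y,0)\ge\frac{H(x,\tau,y,0)}{\max H(x,\tau,\cdot,0)} .
\end{align*}
By \eqref{eq:quot}, as $N\to\infty$ with $\tau$ fixed, the right side tends to
\[
\frac{\bar K(y)}{\max\bar K}\ge c\,\vartheta^{-\frac m2}e^{-\frac{\ell^2}{4\vartheta}} .
\]

Next, the distance from $y$ in $(S^n/\Gamma_N,g_S)$ converges uniformly to the distance from the orbit $\mathbb Ty$, which is $\arccos|w_0|$ at $w=(w_0,\dots,w_m)$. This function is bounded, is smooth near $x$, and equals $\ell$ at $x$. Hence
\begin{align*}
\lim_{N\to\infty}D^2=2(n-1)\int_{S^n}\arccos^2|w_0|\,K_\vartheta(x,w)\,dV(w)=2(n-1)\lc\ell^2+O(\vartheta)\rc .
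\end{align*}
So for small $\tau$, and $N$ large depending on $\tau$, we have $D^2/4\tau\ge\ell^2/4\vartheta-C$ and $D^2/\tau\le C/\vartheta$. It follows that
\begin{align*}
H(x,\tau,y,0)\ge\frac c{\tau^{\frac n2}}\lc\frac{D^2}\tau\rc^{\frac m2}\exp\lc-\NN_{(x,\tau)}(\tau)-\frac{D^2}{4\tau}\rc ,
\end{align*}
while $D^2/\tau\to\infty$ as $\tau\to0$. This proves the assertion for odd $n$.

For $n=2m+2$, take the product of these examples with the Gaussian shrinker $\R$, and give $x$ and $y$ the same $\R$-coordinate. Then $H$ is multiplied by $(4\pi\tau)^{-1/2}$, the Nash entropy is unchanged, and $D^2$ increases by $2\tau$. The same lower bound follows.
\end{proof}

\end{document}
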